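\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
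\newcommand{\Br}{\mathrm{Br}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\KV}{K_0\mathrm{Var}}
\newcommand{\JT}{\mu_{\mathrm{JT}}}
\newcommand{\nc}{\mu_{\mathrm{nc}}}
\newcommand{\RB}{R_{\mathrm B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\NChow}{NChow}
\DeclareMathOperator{\NNum}{NNum}

\begin{document}

\title{Tits motivic measures on the whole Grothendieck ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tabuada's Jacques Tits motivic measure is defined in characteristic zero, and only on the subring of the Grothendieck ring of varieties generated by the twisted projective homogeneous varieties. Over an arbitrary field, and for every prime $\ell$ other than the characteristic, we extend its $\ell$-primary component to a ring homomorphism on the whole Grothendieck ring, with values in an explicit group ring. Over a $p$-adic field we obtain a single extension with values in $\bbZ[\Br(k)]$, so that the relations imposed on the original target become unnecessary. Over a number field, in contrast, we show that no extension with the original target factors through noncommutative motives. As applications, we study divisibility between classes of Severi-Brauer varieties and remove the restrictions on the number of factors in Tabuada's theorem on products of quadrics.
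\end{abstract}

\maketitle

\section{Introduction}
Given a field $k$, let $\KV(k)$ be its {\em Grothendieck ring of varieties}. It has one generator $[X]$ for each reduced separated $k$-scheme of finite type and one relation $[X]=[Y]+[X\setminus Y]$ for each closed subvariety $Y\subset X$, and it is multiplied by taking (reduced) products. A ring homomorphism out of it is a {\em motivic measure}. Measures built from $\ell$-adic cohomology cannot tell a Severi-Brauer variety from a projective space. In \cite{Tits}, Tabuada constructed one which can, but its domain is a small subring of $\KV(k)$ and $k$ must have characteristic zero. This article addresses both restrictions.

\subsection*{Statement of results}
We keep the notation of \cite{Tits}. Thus $G$ is a split semi-simple group, $P$ a parabolic subgroup, $\cF=G/P$, and ${}_\gamma\cF$ the twist of $\cF$ by a Galois $1$-cocycle $\gamma$ with values in $G$. Let $\widetilde G$ be the simply connected cover of $G$, $\widetilde Z$ its center, $Ch$ the character group of $\widetilde Z$, and $\widetilde P$ the preimage of $P$. The representation ring $R(\widetilde P)$ is free over $R(\widetilde G)$ on Steinberg's basis $\{\rho_i\}_i$. Each $\rho_i$ is homogeneous of some degree $\chi_i\in Ch$ and determines a Tits central simple algebra $A_{\rho_i}$. Let $\KV(k)^{\mathrm{tw}}$ be the subring generated by all the $[{}_\gamma\cF]$, and $\RB(k)$ the quotient of $\bbZ[\Br(k)]$ by the relations $[k]+[A\otimes A']=[A]+[A']$, for $A$ and $A'$ of coprime indices. The main theorem of \cite{Tits} states that, in characteristic zero, there is a ring homomorphism
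$$\JT\colon \KV(k)^{\mathrm{tw}}\longrightarrow \RB(k),\qquad [{}_\gamma\cF]\mapsto \textstyle\sum_i[A_{\rho_i}]\,.$$

Write $[A]^\ell\in\Br(k)\{\ell\}$ for the $\ell$-primary component of a Brauer class. The ring $\RB(k)$ embeds into $\prod_\ell\bbZ[\Br(k)\{\ell\}]$ (Lemma \ref{lem:embedding}), so $\JT$ is determined by its primary components.

\begin{notation}
Given a prime $\ell$, let $\cO_\ell:=\bbZ[2\cos(2\pi/\ell)]$. Note that $\cO_2=\cO_3=\bbZ$. Let $D_\ell(k)$ be the divisible hull of $\Br(k)\{\ell\}$, which is again an $\ell$-primary torsion group. We write $\mathrm{red}\colon\cO_\ell[D_\ell(k)]\to\bbF_\ell$ for the ring homomorphism sending $2\cos(2\pi/\ell)$ to $2$ and all group elements to $1$.
\end{notation}

\begin{theorem}\label{thm:main}
Let $k$ be any field and $\ell\neq\mathrm{char}(k)$ a prime. There exists a motivic measure
$$\mu_\ell\colon \KV(k)\longrightarrow \cO_\ell[D_\ell(k)]$$
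with the following properties:
\begin{itemize}
\item[(i)] We have $\mu_\ell([{}_\gamma\cF])=\sum_i[A_{\rho_i}]^\ell$ for every twisted projective homogeneous variety ${}_\gamma\cF$.
\item[(ii)] If $X$ is smooth and projective, then $\mathrm{red}(\mu_\ell([X]))$ is the Euler characteristic $\chi(X)$ modulo $\ell$. When $\ell\nmid\chi(X)$, the element $\mu_\ell([X])$ is not a zero divisor.
\end{itemize}
\end{theorem}

Theorem \ref{thm:main} contains Tabuada's theorem and carries it over to positive characteristic:

\begin{corollary}\label{cor:perfect}
The measure $\JT$ exists over every perfect field. It is the restriction to $\KV(k)^{\mathrm{tw}}$ of the motivic measure $(\mu_\ell)_\ell\colon\KV(k)\to\prod_{\ell\neq\mathrm{char}(k)}\cO_\ell[D_\ell(k)]$.
\end{corollary}

The divisible hull can always be traded for complex coefficients, and often no enlargement is needed:

\begin{corollary}\label{cor:targets}
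Let $k$ be any field and $\ell\neq\mathrm{char}(k)$ a prime.
\begin{itemize}
\item[(i)] There is a motivic measure $\KV(k)\to\bbC[\Br(k)\{\ell\}]$ satisfying Theorem \ref{thm:main}(i).
\item[(ii)] Assume that $k$ contains all $\ell$-power roots of unity, or that $\mathrm{cd}_\ell(k)\leq 2$, or that $\ell=2$ and $I^3(k)=0$. Then $\mu_\ell$ takes values in $\cO_\ell[\Br(k)\{\ell\}]$. For $\ell\in\{2,3\}$, this ring is $\bbZ[\Br(k)\{\ell\}]$.
\end{itemize}
\end{corollary}

The best one could hope for is a single measure, defined on all varieties, with values in $\bbZ[\Br(k)]$ itself. We prove this over $p$-adic fields, by a different method:

\begin{theorem}\label{thm:local}
Let $k$ be a finite extension of $\bbQ_p$. There exists a motivic measure $\mu\colon\KV(k)\to\bbZ[\Br(k)]$ such that $\mu([{}_\gamma\cF])=\sum_i[A_{\rho_i}]$ for every twisted projective homogeneous variety ${}_\gamma\cF$.
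\end{theorem}

\begin{example}[A strict refinement]
Let $A$ and $A'$ be central division algebras of degrees $2$ and $3$ over a $p$-adic field. The class $([\bbP^1]-[\SB(A)])\cdot([\bbP^2]-[\SB(A')])$ is killed by $\JT$. Its image under $\mu$ is $([k]-[A])(2[k]-[A']-[A'^{\otimes2}])\neq0$. Hence $\mu$ is strictly finer than $\JT$ already on $\KV(k)^{\mathrm{tw}}$.
\end{example}

In characteristic zero, $\JT$ and the $\mu_\ell$ are all obtained from the measure $\nc\colon\KV(k)\to K_0(\NChow(k))$ of \cite[Prop.~4.1]{Tits}. For measures of this kind, one cannot in general avoid separating the primes:

\begin{proposition}\label{prop:obstruction}
Let $k$ be a number field. No ring homomorphism $\KV(k)\to\RB(k)\otimes\bbC$ both extends $\JT$ and vanishes on the kernel of $\nc$.
\end{proposition}

\begin{remark}[What is not proved]
Our constructions involve choices, and we do not claim that the extensions are unique. We do not know whether Theorem \ref{thm:local} holds over every field. By Proposition \ref{prop:obstruction}, over $\bbQ$ this would require an invariant finer than noncommutative motives. Nor do we treat the $p$-primary part of the Brauer group of an imperfect field of characteristic $p$.
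\end{remark}

\begin{remark}[Related work]
The detection of Brauer classes by numerical motives modulo $\ell$ comes from \cite{Tits}; the sequel \cite{Symplectic} also works in characteristic zero and inside $\KV(k)^{\mathrm{tw}}$. In place of resolution of singularities we use the weight formalism of Gillet-Soul\'e \cite{GS} and Bondarko \cite{Bondarko}, developed for $K$-motives by Bondarko-Luzgarev \cite{BL}. Our semi-simplicity argument adapts Jannsen's \cite{Jannsen}. The new step in Theorem \ref{thm:main} is to grade {\em all} numerical motives modulo $\ell$, compatibly with tensor products, by a group containing $\Br(k)\{\ell\}$. It rests on the fiber functor theorem of Coulembier-Etingof-Ostrik \cite{CEO}. Theorem \ref{thm:local} rests on the motivic Serre invariant of Loeser-Sebag \cite{LS} and Nicaise \cite{Nicaise}; the new point there is that its Frobenius eigenvalues recover the Tits algebras.
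\end{remark}

\section{Applications}
Since $\mu_\ell$ is multiplicative on all varieties, it applies to relations that involve arbitrary factors.

\subsection{Severi-Brauer varieties}
\begin{theorem}\label{thm:SB}
Let $A$ and $A'$ be central simple algebras over any field $k$, with the period of $A$ invertible in $k$. If $[\SB(A)]$ divides $[\SB(A')]$ in the ring $\KV(k)$, then $[A]$ belongs to the subgroup $\langle[A']\rangle$ of $\Br(k)$.
\end{theorem}
In particular, in characteristic zero, an equality $[\SB(A)]=[\SB(A')]$ forces $\langle[A]\rangle=\langle[A']\rangle$, as was proved in \cite[\S2.1]{Tits}.

\subsection{Products of quadrics}
Let $\mathrm{char}(k)\neq2$ and let $q$ be a non-degenerate quadratic form of dimension $n$ and trivial discriminant, with quadric $Q_q$. Write $c(q)\in{}_2\Br(k)$ for the class of the even Clifford algebra if $n$ is odd, and for the class of either of its simple components if $n$ is even.

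\begin{theorem}\label{thm:quadrics}
Let $q_1,\ldots,q_m$ and $q'_1,\ldots,q'_{m'}$ be such forms, all of dimension $n\geq5$, and let $Z$ be a smooth projective variety with odd Euler characteristic. If $[Z\times\prod_jQ_{q_j}]=[Z\times\prod_jQ_{q'_j}]$ in $\KV(k)$, then:
\begin{itemize}
\item[(i)] We have $m=m'$ and, after reordering, $c(q_j)=c(q'_j)$ for every $j$.
\item[(ii)] If $n=6$ or $I^3(k)=0$, then moreover $Q_{q_j}\simeq Q_{q'_j}$ for every $j$.
\end{itemize}
\end{theorem}
The corresponding result of \cite[\S2.5]{Tits} assumes that $\mathrm{char}(k)=0$, that $Z$ is a point, and that either $m\leq5$ or certain inequalities between $m$ and $n$ hold.

\section{Preliminaries}\label{sec:prelim}
We fix a prime $\ell$ and set $\bbF:=\overline{\bbF}_\ell$. The Grothendieck group of an additive category is taken with respect to direct sums, and that of a triangulated category with respect to distinguished triangles.

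\subsection*{Noncommutative motives}
For the categories $\NChow(k)_R$ and $\NNum(k)_R$ of noncommutative Chow and numerical motives, and for the symmetric monoidal functor $U$, consult \cite[\S3]{Tits}. Given a smooth projective variety $X$, we abbreviate $U(\mathrm{perf}_{\mathrm{dg}}(X))$ to $U(X)$. This object is self-dual, and $U(X\times Y)\simeq U(X)\otimes U(Y)$. In $\NChow(k)_R$ we have $\Hom(U(X),U(Y))=K_0(X\times Y)\otimes R$. Composition is convolution of kernels, and the categorical trace of $f\in K_0(X\times X)$ is $\tr(f)=\chi(X,\Delta^*f)$. One passes to $\NNum(k)_R$ by killing those $f$ with $\tr(gf)=0$ for all $g$, and then splitting idempotents. Over every field, we have in $\NChow(k)$ an isomorphism
\begin{equation}\label{eq:Panin}
U({}_\gamma\cF)\simeq\textstyle\bigoplus_iU(A_{\rho_i})\,;
\end{equation}
consult \cite{Panin} and \cite[Thm.~2.1]{Homogeneous}.

\subsection*{Tensor categories}
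A {\em semi-simple tensor category} will mean an essentially small, $\bbF$-linear, semi-simple abelian, rigid symmetric monoidal category with finite-dimensional Hom spaces and $\End(\one)=\bbF$. It has {\em moderate growth} if, for each object $N$, the length of $N^{\otimes n}$ is bounded by an exponential in $n$. We write $\Pic$ for its group of isomorphism classes of invertible objects.

The {\em Verlinde category} $\Ver_\ell$ is the semi-simplification of the category of $\bbF$-representations of $\bbZ/\ell$. It has simple objects $L_1=\one,L_2,\ldots,L_{\ell-1}$, with $\dim L_i=i$. For $\ell$ odd, its fusion rules are determined by $L_2\otimes L_i\simeq L_{i-1}\oplus L_{i+1}$, where $L_0=L_\ell=0$. Its invertible objects are $L_1$ and $L_{\ell-1}$, so $\Pic(\Ver_\ell)$ has order prime to $\ell$. With $\zeta=e^{2\pi\sqrt{-1}/\ell}$, the fusion rules give a ring homomorphism
\begin{equation}\label{eq:qdim}
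K_0(\Ver_\ell)\longrightarrow\cO_\ell,\qquad [L_i]\mapsto\zeta^{i-1}+\zeta^{i-3}+\cdots+\zeta^{1-i}\,,
\end{equation}
whose composition with $\mathrm{red}$ is the categorical dimension. We will use the following results:
\begin{itemize}
\item[(V1)] A semi-simple tensor category of moderate growth admits an $\bbF$-linear faithful symmetric monoidal functor to $\Ver_\ell$. This is \cite[Thm.~1.1]{CEO}, whose hypothesis of Frobenius exactness is automatic in the semi-simple case.
\item[(V2)] For $2\leq i\leq\ell-1$ and $n>\ell-i$, we have $\Sym^n(L_i)=0$; consult \cite[\S2]{EOV}.
\item[(V3)] (Nagata) A linearly reductive affine group scheme of finite type over $\bbF$ has diagonalizable identity component, of index prime to $\ell$; consult \cite[IV, \S3, Thm.~3.6]{DG}.
\item[(V4)] If $H_0$ is a Hopf algebra over $\bbF$ and $V$ is a Hopf module, with coinvariants $V^{\mathrm{co}}$, then $V\simeq V^{\mathrm{co}}\otimes H_0$; consult \cite[Thm.~4.1.1]{Sweedler}. Hence $V$ is an injective comodule, and $V^{\mathrm{co}}\to V/VH_0^+$ is bijective, where $H_0^+$ is the augmentation ideal.
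\end{itemize}

\section{Proof of Theorem \ref{thm:main}}
Passing to the perfect closure of $k$ induces a homomorphism of Grothendieck rings, respects Tits algebras, and does not change $\Br(k)\{\ell\}$. We may therefore assume that $k$ is perfect.

\begin{notation}
Let $\cM\subset\NChow(k)_{\bbZ_{(\ell)}}$ and $\cN\subset\NNum(k)_\bbF$ be the full subcategories of direct summands of the objects $U(X)$, with $X$ smooth and projective. Both are additive, idempotent complete, and rigid symmetric monoidal. There is an additive symmetric monoidal functor $\cM\to\cN$.
\end{notation}

We will obtain $\mu_\ell$ as a composition $\KV(k)\to K_0(\cM)\to K_0(\cN)\to\cO_\ell[D_\ell(k)]$. The first arrow is assembled from known results.

\begin{proposition}\label{prop:weights}
There is a motivic measure $\KV(k)\to K_0(\cM)$ which sends the class of a smooth projective variety $X$ to $[U(X)]$.
\end{proposition}
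\begin{proof}
In characteristic zero this follows from \cite[Prop.~4.1]{Tits}. In general, let $\cT$ be the category of compact $\ell$-local modules over the motivic ring spectrum $\mathrm{KGL}$ over $k$; consult \cite[\S13.3]{CD} and \cite[\S1.2]{BL}. It is an idempotent complete tensor triangulated category. A variety $f\colon X\to\Spec(k)$ defines an object $M^c(X):=f_!\one_X$ of $\cT$. By the localization triangle, base change and the projection formula, $[X]\mapsto[M^c(X)]$ is a ring homomorphism $\KV(k)\to K_0(\cT)$.

For $X$ smooth, Bott periodicity and orientability identify $M^c(X)$ with the free module on $X_+$, and these objects generate $\cT$ as a thick subcategory. Since $k$ is perfect and $\ell$ is invertible in $k$, the $\ell$-local suspension spectrum of any smooth variety lies in the thick subcategory generated by those of smooth projective varieties. This consequence of Gabber's theorem on alterations is \cite[Prop.~B.1]{Riou}. Hence the $M^c(X)$ with $X$ smooth and projective generate $\cT$. For two such varieties we have
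$$\Hom_\cT(M^c(X),M^c(Y)[i])\simeq K_{-i}(X\times Y)\otimes\bbZ_{(\ell)}\,,$$
which vanishes for $i>0$. For $i=0$, composition is convolution and the tensor product is the external product; consult \cite{Robalo,VK} for this comparison with noncommutative motives. So the category $\cH\subset\cT$ of direct summands of these objects is monoidally equivalent to $\cM$.

Finally, suppose that an idempotent complete triangulated category $\cT$ is generated, as a thick subcategory, by an idempotent complete additive subcategory $\cH$ with $\Hom(\cH,\cH[i])=0$ for $i>0$. Then $\cH$ is the heart of a bounded weight structure and $K_0(\cH)\to K_0(\cT)$ is bijective \cite[Thm.~4.3.2, Prop.~5.2.2, Thm.~5.3.1]{Bondarko}. In our case this bijection is a ring homomorphism, and the result follows.
\end{proof}

\begin{proposition}\label{prop:semisimple}
The category $\cN$ is a semi-simple tensor category of moderate growth.
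\end{proposition}
\begin{proof}
Let $X$ be smooth and projective, let $E:=K_0(X\times X)$ be the convolution ring, and let $\overline E:=\End_\cN(U(X))$. Thus $\overline E$ is the quotient of $E\otimes\bbF$ by the kernel of the form $\tr(fg)$. Put $V:=H^*(X_{\overline k},\bbQ_\ell)$ and $b(X):=\dim V$, and trivialize the Tate twist. By Grothendieck-Riemann-Roch, the formula
$$v\mapsto \mathrm{pr}_{2*}\big(\mathrm{pr}_1^*(v\cdot\mathrm{td}(X))\cdot\mathrm{ch}(f)\big)$$
defines a parity-preserving action of $E$ on $V$. By the Lefschetz formula, the supertrace of $f$ on $V$ is $\int_X\mathrm{ch}(\Delta^*f)\,\mathrm{td}(X)=\tr(f)$.

Suppose that $f_1,\ldots,f_r\in E$ are linearly independent in $\overline E$. Then there are $g_1,\ldots,g_r\in E$ such that the integer $\det(\tr(f_ig_j))$ is non-zero modulo $\ell$, and hence non-zero. So the $f_i$ act on $V$ by linearly independent operators. This proves that
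\begin{equation}\label{eq:bound}
\dim_\bbF\overline E\leq b(X)^2\,.
\end{equation}

Next, we claim that
\begin{equation}\label{eq:Fermat}
\tr(f^\ell)=\tr(f)^\ell\qquad\text{for all } f\in E\otimes\bbF\,.
\end{equation}
In any $\bbF$-algebra, $(f+g)^\ell-f^\ell-g^\ell$ is a sum of commutators. Both sides of \eqref{eq:Fermat} are therefore additive and Frobenius-semilinear, and we may assume that $f\in E$. Using the action on $V$, write $\tr(f^n)=\sum_{j=1}^rm_j\lambda_j^n$ for $n\geq1$, with distinct $\lambda_j\in\overline{\bbQ}_\ell^\times$ and non-zero integers $m_j$. Inverting a Vandermonde matrix expresses $m_j\lambda_j^n$ as a linear combination of the integers $\tr(f^n),\ldots,\tr(f^{n+r-1})$, with coefficients independent of $n$. So the powers of $\lambda_j$ are bounded, that is, $\lambda_j\in\overline{\bbZ}_\ell$. Modulo the maximal ideal of this ring, $\sum_jm_j\lambda_j^\ell$ equals $(\sum_jm_j\lambda_j)^\ell$. This proves the claim.

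By \eqref{eq:Fermat}, nilpotent elements of $\overline E$ have trace zero. If $f$ lies in the Jacobson radical of the finite-dimensional algebra $\overline E$, then every $gf$ is nilpotent, and so $f=0$. Hence $\overline E$ is semi-simple. The endomorphism algebra of any object of $\cN$ is a corner of such an algebra, and so it is also finite-dimensional and semi-simple. An idempotent complete linear category with this property is semi-simple abelian \cite[Lem.~2]{Jannsen}. Clearly $\End_\cN(\one)=\bbF$. Finally, \eqref{eq:bound} applied to $X^n$ bounds the length of $U(X)^{\otimes n}$ by $b(X)^{2n}$.
\end{proof}

\begin{lemma}[cf. {\cite[Prop.~4.3]{Tits}}]\label{lem:Pic}
The assignment $[A]\mapsto U(A)$ is a homomorphism $\Br(k)\to\Pic(\cN)$. It factors through the projection to $\Br(k)\{\ell\}$, on which it is injective.
\end{lemma}
\begin{proof}
By \eqref{eq:Panin}, $U(A)$ is a summand of $U(\SB(A))$, so it lies in $\cN$. The assignment is a homomorphism because $U$ is monoidal and Morita invariant. Take $A$ to be a division algebra. In $\NChow(k)$, each of the groups $\Hom(\one,U(A))$ and $\Hom(U(A),\one)$ is generated by the bimodule $A$. Both composites of these generators are multiplication by $\mathrm{ind}(A)^2$. Hence $U(A)\simeq\one$ in $\cN$ if and only if $\ell\nmid\mathrm{ind}(A)$, that is, if and only if $[A]^\ell$ is trivial.
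\end{proof}

The next result is the key step. It does not involve motives.

\begin{proposition}[Grading]\label{prop:grading}
Let $\mathcal C$ be a semi-simple tensor category of moderate growth and $B\subset\Pic(\mathcal C)$ an $\ell$-primary torsion subgroup. There exist an abelian group $M\supset B$ and a ring homomorphism $K_0(\mathcal C)\to K_0(\Ver_\ell)[M]$ which is the identity on $B$ and which preserves categorical dimensions, the elements of $M$ being given dimension $1$.
\end{proposition}

Choose $\omega\colon\mathcal C\to\Ver_\ell$ as in (V1). Tannakian reconstruction \cite[\S8]{Deligne} provides a commutative Hopf algebra in the category of ind-objects of $\Ver_\ell$,
\begin{equation}\label{eq:coend}
H=\textstyle\bigoplus_S\omega(S)^\vee\otimes\omega(S)\,,
\end{equation}
and a lift of $\omega$ to a monoidal functor into $H$-comodules. Here $S$ runs through the simple objects of $\mathcal C$. Each summand is a subcoalgebra, and the summand of $S=\one$ is the image of the unit.

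We identify $\bbF$-vector spaces with direct sums of copies of $\one$. By an {\em element} of an ind-object we mean a morphism from $\one$ to it. Let $J\subset H$ be the ideal generated by the simple subobjects not isomorphic to $\one$. Then $H_0:=H/J$ is an ordinary algebra, and every homomorphism from $H$ to an ordinary algebra factors through it. It follows that $J$ is a Hopf ideal, and that $G_0:=\Spec(H_0)$ is an affine group scheme over $\bbF$.

\begin{lemma}\label{lem:Hopf}
Assume that $\mathcal C$ is finitely generated, that is, that all simple objects are summands of tensor powers of a single object $N$. Then:
\begin{itemize}
\item[(i)] The group scheme $G_0$ is of finite type and linearly reductive.
\item[(ii)] If $g\neq1$ is a group-like element of $H$, then its image in $H_0$ is different from $1$.
\end{itemize}
\end{lemma}
Item (i) is essentially contained in \cite[\S8]{CEO}, and both items are closely related to the structure theory of \cite{Venkatesh}. We give a direct proof.
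\begin{proof}
The algebra $H$ is generated by the image of $\omega(N)^\vee\otimes\omega(N)$. Write this image as $\one^{\oplus r}\oplus Y$, where $Y$ has no summand $\one$. Then $J=YH$, and $H_0$ is finitely generated. By (V2) we have $\Sym^n(Y)=0$ for $n\gg0$, so $J$ is nilpotent.

Put $H_n:=J^n/J^{n+1}$. Since $J$ is a Hopf ideal, $\mathrm{gr}H=\bigoplus_nH_n$ is a graded commutative Hopf algebra, generated by $H_0$ and $H_1$. The object $H_1$ is a quotient of $Y\otimes H_0$, so it has no summand $\one$. Multiplication and the component $H_n\to H_n\otimes H_0$ of the coproduct make $V_n:=\Hom(\one,H_n)$ a Hopf module over $H_0$.

{\bf Item (i).} The $H_0$-comodule $\Hom(\one,H)$ has a finite filtration with quotients $V_n$. By (V4), it is injective. By \eqref{eq:coend}, the trivial comodule $\bbF$ is a direct summand of it, and so is injective too. Hence $\mathrm{Ext}^1_{G_0}(V,V')=\mathrm{Ext}^1_{G_0}(V\otimes V'^\vee,\bbF)=0$ for all finite-dimensional representations $V$ and $V'$.

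{\bf Item (ii).} Let $\overline H=\bigoplus_n\overline H_n$ be the quotient of $\mathrm{gr}H$ by the ideal generated by $H_0^+$. It is generated by $\overline H_1$, which is a quotient of $Y$. For $n\geq2$, compose the iterated coproduct with the projection of each factor onto the square-zero algebra $\one\oplus\overline H_1$. This gives a homomorphism of graded algebras
$$\delta\colon\mathrm{gr}H\longrightarrow(\mathrm{gr}H)^{\otimes n}\longrightarrow(\one\oplus\overline H_1)^{\otimes n}\,.$$
On $H_0$ it is the counit, so it factors through $\overline H$. On $\overline H_1$ it is the sum of the $n$ obvious inclusions, by the counit axiom. Consequently, the composite
\begin{equation}\label{eq:symmetrization}
\Sym^n(\overline H_1)\twoheadrightarrow\overline H_n\stackrel{\delta}{\longrightarrow}\overline H_1^{\otimes n}
\end{equation}
is the symmetrization map, that is, the sum over all permutations.

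We claim that this composite is a monomorphism. Write $\overline H_1=\bigoplus_jY_j$, with $Y_j\not\simeq\one$ simple. Then $\Sym^n(\overline H_1)$ is the sum of the terms $\bigotimes_j\Sym^{n_j}(Y_j)$ with $\sum_jn_j=n$. By (V2), in each non-zero term all the $n_j$ are smaller than $\ell$. Follow \eqref{eq:symmetrization} by the projections onto $\bigotimes_jY_j^{\otimes n_j}$ and then onto $\bigotimes_j\Sym^{n_j}(Y_j)$. The result is multiplication by $\prod_jn_j!\in\bbF^\times$ on the corresponding term, and zero on the other terms. This proves the claim. It follows that $\delta$ is a monomorphism on $\overline H_n$.

Suppose now that $x:=g-1$ is a non-zero element of $J$. Choose $n$ maximal with $x\in J^n$, and let $\xi\neq0$ be the class of $x$ in $V_n$. Since $V_1=0$, we have $n\geq2$. The coproduct of $x$ is $x\otimes1+1\otimes x+x\otimes x$, so $\xi$ is primitive in $\mathrm{gr}H$. Hence $\delta(\xi)=0$. By the claim, $\xi$ vanishes in $\overline H_n$, which means that $\xi\in V_nH_0^+$. But a primitive element of positive degree lies in $V_n^{\mathrm{co}}$. By (V4) we get $\xi=0$, a contradiction.
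\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:grading}]
Assume first that $\mathcal C$ is finitely generated. By Lemma \ref{lem:Hopf}(i) and (V3), the identity component $G_0^\circ$ is $\Spec(\bbF[M])$ for an abelian group $M$. The homomorphism $H\to\bbF[M]$ equips each $\omega(N)$ with an $M$-grading, compatibly with sums and tensor products. We obtain a ring homomorphism
$$K_0(\mathcal C)\longrightarrow K_0(\Ver_\ell)[M],\qquad[N]\mapsto\textstyle\sum_{m\in M}[\omega(N)_m]\,m\,.$$
It preserves dimensions because $\omega$ does.

Let $S\in B$. As $\Pic(\Ver_\ell)$ has order prime to $\ell$, we have $\omega(S)\simeq\one$. The coaction on $\omega(S)$ is thus given by a group-like element $g_S$, which spans the summand of \eqref{eq:coend} indexed by $S$. The class $[S]$ is sent to the image of $g_S$ in $M$. If $S\not\simeq\one$, then $g_S\neq1$, and by Lemma \ref{lem:Hopf}(ii) it defines a non-trivial character of $G_0$. This character has $\ell$-power order, while $G_0/G_0^\circ$ has order prime to $\ell$. So it remains non-trivial on $G_0^\circ$. Hence $B\to M$ is injective.

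In general, $\mathcal C$ is the filtered union of its finitely generated full tensor subcategories $\mathcal C_\alpha$, closed under summands and duals. Apply the above to the restrictions of $\omega$. The formation of $H$, of $H_0$ and of the identity component is functorial in $\alpha$. Therefore the groups $M_\alpha$ form a direct system, and the homomorphisms $K_0(\mathcal C_\alpha)\to K_0(\Ver_\ell)[M_\alpha]$ are compatible. Set $M:=\varinjlim M_\alpha$ and pass to the colimit. The map $B\to M$ is a filtered colimit of the injections $B\cap\Pic(\mathcal C_\alpha)\to M_\alpha$, so it is injective.
\end{proof}

We can now finish the proof of Theorem \ref{thm:main}. By Proposition \ref{prop:semisimple} and Lemma \ref{lem:Pic}, Proposition \ref{prop:grading} applies to $\mathcal C=\cN$ and $B=\Br(k)\{\ell\}$. Since $D_\ell(k)$ is divisible, the inclusion $B\subset D_\ell(k)$ extends to a homomorphism $M\to D_\ell(k)$. Using this homomorphism, Proposition \ref{prop:weights} and \eqref{eq:qdim}, define $\mu_\ell$ as the composite
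$$\KV(k)\longrightarrow K_0(\cM)\longrightarrow K_0(\cN)\longrightarrow K_0(\Ver_\ell)[M]\longrightarrow\cO_\ell[D_\ell(k)]\,.$$
Item (i) follows from \eqref{eq:Panin} and Lemma \ref{lem:Pic}.

For $X$ smooth and projective, $\mathrm{red}(\mu_\ell([X]))$ is the trace of the identity of $U(X)$ in $\cN$. By the proof of Proposition \ref{prop:semisimple}, this is $\chi(X)$ modulo $\ell$. Suppose that it is non-zero. For each character $\psi\colon D_\ell(k)\to\bbC^\times$, the number $\psi(\mu_\ell([X]))$ lies in the ring of integers of an $\ell$-power cyclotomic field. It is congruent to $\chi(X)$ modulo the prime above $\ell$, and so it is non-zero. Characters separate the elements of $\bbC[D_\ell(k)]$, so $\mu_\ell([X])$ is not a zero divisor. This proves item (ii). \qed

\section{Proof of Corollaries \ref{cor:perfect} and \ref{cor:targets}}
\begin{lemma}\label{lem:embedding}
The assignment $[A]\mapsto([A]^\ell)_\ell$ induces an injective ring homomorphism $\RB(k)\to\prod_\ell\bbZ[\Br(k)\{\ell\}]$. If $k$ is perfect, the factor with $\ell=\mathrm{char}(k)$ may be omitted.
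\end{lemma}
\begin{proof}
The index and the period have the same prime divisors. So, if $A$ and $A'$ have coprime indices, then for each $\ell$ one of $[A]^\ell$ and $[A']^\ell$ is trivial. This shows that the map is well defined. In $\RB(k)$ we have $[A]-1=\sum_\ell([A]^\ell-1)$. Hence $\RB(k)$ is spanned by $1$ and the elements $\beta-1$, with $\beta$ a non-trivial class of prime power order. The images of these elements are linearly independent. The last assertion follows in the same way, because $\Br(k)\{p\}=0$ when $k$ is perfect of characteristic $p$.
\end{proof}

Let $k$ be perfect. By Theorem \ref{thm:main}(i), the homomorphism $(\mu_\ell)_\ell$ sends $[{}_\gamma\cF]$ to the element $\sum_i[A_{\rho_i}]$ of the subring $\RB(k)$. This proves Corollary \ref{cor:perfect}. We turn to Corollary \ref{cor:targets}, and write $B:=\Br(k)\{\ell\}$ and $D:=D_\ell(k)$.

\smallskip

{\bf Item (i).} The algebras $\bbC[D]$ and $\bbC[B]$ are those of locally constant functions on the profinite character groups $\widehat D$ and $\widehat B$. The surjection $\widehat D\to\widehat B$, like every surjection of profinite groups, has a continuous set-theoretic section \cite[I, \S1.2, Prop.~1]{Serre}. Pull-back along this section is a ring homomorphism $\bbC[D]\to\bbC[B]$ which is the identity on $\bbC[B]$. Compose it with $\mu_\ell$.

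\smallskip

{\bf Item (ii).} It suffices to show that $B$ is divisible. In the first case, $B$ is generated by symbol algebras, by the Merkurjev-Suslin theorem, and $(a,b)_{\ell^n}$ is $\ell$ times $(a,b)_{\ell^{n+1}}$ for compatible roots of unity. In the other two cases, the Kummer sequence embeds $\Br(k)/\ell$ into the third Galois cohomology group of the $\ell$-th roots of unity. This group vanishes; in the last case, because it is isomorphic to $I^3(k)/I^4(k)$. \qed

\section{Proof of Theorem \ref{thm:local}}
Let $O$ be the ring of integers of $k$, $\varpi$ a uniformizer, $v$ the normalized valuation, and $\bbF_q$ the residue field. We identify $\Br(k)$ with $\bbQ/\bbZ$ by the local invariant.

\subsection*{Construction of the measure}
Let $X$ be a smooth proper $k$-variety. A {\em weak N\'eron model} of $X$ is a smooth separated formal $O$-scheme $\mathfrak X$ of finite type, together with an open immersion of its generic fiber into $X^{\mathrm{rig}}$ which is bijective on points over all finite unramified extensions of $k$. By \cite[Thm.~5.4]{Nicaise}, as corrected in \cite{NS}, there is a ring homomorphism
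$$S\colon\KV(k)\longrightarrow\KV(\bbF_q)^{\mathrm{uh}}/(\bbL-1)$$
which sends $[X]$ to the class of the special fiber of any weak N\'eron model. Here $\bbL=[\mathbb A^1]$, and the superscript indicates that universally homeomorphic varieties are identified.

Fix a prime $\ell\neq p$. The alternating formal sum of the Frobenius eigenvalues on compactly supported cohomology is a ring homomorphism $\KV(\bbF_q)^{\mathrm{uh}}\to\bbZ[\overline{\bbQ}_\ell^\times]$, which sends $\bbL$ to the group element $q$. Since $q$ has infinite order and $\bbQ/\bbZ$ is divisible, there is a homomorphism $\overline{\bbQ}_\ell^\times\to\bbQ/\bbZ$ which kills $q$ and is bijective on the roots of unity. Together with $S$, these maps define a motivic measure
$$\mu\colon\KV(k)\longrightarrow\bbZ[\bbQ/\bbZ]=\bbZ[\Br(k)]\,.$$

Given a permutation $\sigma$ of a finite set, with cycle lengths $m_1,\ldots,m_r$, put
$$e(\sigma):=\textstyle\sum_{j=1}^r\sum_{a=0}^{m_j-1}[a/m_j]\in\bbZ[\bbQ/\bbZ]\,.$$
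This is the multiset of eigenvalues of $\sigma$, under any identification of the roots of unity with $\bbQ/\bbZ$. We will show that $\mu([{}_\gamma\cF])$ and $\sum_i[A_{\rho_i}]$ both equal $e(\sigma)$, for the same $\sigma$.

\subsection*{A normal form for the cocycle}
This step is standard. Passing to the adjoint group changes neither the variety nor its Tits algebras, so let $G$ be adjoint. Choose a split maximal torus and a Borel subgroup $T\subset B\subset P$, extended over $O$ by a Chevalley system $\{x_\alpha\}$. Let $W\supset W_P$ be the Weyl groups of $G$ and $P$, $X_*$ the cocharacter lattice of $T$, and $Q^\vee$ the coroot lattice. The groups $Ch$ and $X_*/Q^\vee$ are in perfect $\bbQ/\bbZ$-valued duality. Let $b\in X_*\otimes\bbR$ be the barycenter of the fundamental alcove, so that $0<\langle\alpha,b\rangle<1$ for the roots $\alpha$ of $B$.

The group $Q^\vee\rtimes W$ acts simply transitively on the alcoves. Hence each class in $X_*/Q^\vee$ has a representative $\lambda$ for which there is $w\in W$ with
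\begin{equation}\label{eq:barycenter}
w(b)+\lambda=b\,.
\end{equation}
Let $\dot w$ be a lift of $w$ to the finite Tits subgroup of $\widetilde G(\bbZ)$, and put $n:=\lambda(\varpi)^{-1}\dot w\in G(k)$. If $m$ is the order of $w$, then \eqref{eq:barycenter} gives $\sum_{j=0}^{m-1}w^j\lambda=0$, and so $n^m=\dot w^m$. Thus $n$ has finite order, say $N$. Let $k'/k$ be the unramified extension of degree $N$. Sending its Frobenius to $n$ defines a cocycle $\gamma_\lambda$.

\begin{lemma}\label{lem:cocycle}
The Tits algebra of $\gamma_\lambda$ attached to $\chi\in Ch$ has invariant $\pm\langle\chi,\lambda\rangle$, the sign depending only on conventions. Every cocycle with values in $G$ is cohomologous to some $\gamma_\lambda$.
\end{lemma}
\begin{proof}
Let $V\neq0$ be a representation of $\widetilde G$ with central character $\chi$, and $\nu$ one of its weights. The Tits algebra is Brauer equivalent to the twist of $\End(V)$. The image of $n$ in $PGL(V)$ lifts to $\widetilde n=d\,\dot w$, where $d$ acts on the weight space of $\nu'$ by $\varpi^{\langle\nu-\nu',\lambda\rangle}$. The weights of $V$ add up to zero and $\det(\dot w)=1$, so $v(\det\widetilde n)=\dim(V)\langle\nu,\lambda\rangle$. Hence $\widetilde n^N$ is a scalar $c$ with $v(c)=N\langle\nu,\lambda\rangle$. Up to sign, the class of the twist is that of the cyclic algebra $(k'/k,c)$, whose invariant is $v(c)/N$. This proves the first assertion.

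It follows that the $\gamma_\lambda$ realize every element of $H^2(k,\widetilde Z)=\Hom(Ch,\Br(k))$. By Kneser's theorem \cite{Kneser}, the boundary map $H^1(k,G)\to H^2(k,\widetilde Z)$ is bijective. The second assertion follows.
\end{proof}

From now on $\gamma=\gamma_\lambda$, and $\sigma$ is the permutation of $W/W_P$ given by left multiplication by $w$.

\subsection*{The two computations}
\begin{lemma}\label{lem:Neron}
We have $\mu([{}_\gamma\cF])=e(\sigma)$.
\end{lemma}
\begin{proof}
For $u\in W/W_P$, let $y_u\in\cF$ be the corresponding $T$-fixed point, and $U_u$ the conjugate by $u$ of the unipotent radical of the parabolic subgroup opposite to $P$. The map $g\mapsto gy_u$ is an open immersion $U_u\to\cF$ over $O$. It identifies $U_u\cap B$ with the Bruhat cell $By_u$.

Let $\cU_u$ be the smooth $O$-model of $U_u$ obtained by multiplying the parametrizations of the negative root subgroups by $\varpi$. As a scheme, it is an affine space of dimension $d=\dim\cF$. Its points over an unramified extension are the products of elements $x_\alpha(a_\alpha)$, over the roots $\alpha$ of $U_u$ in any fixed order, with
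\begin{equation}\label{eq:valuation}
v(a_\alpha)+\langle\alpha,b\rangle\geq0\,.
\end{equation}
Equivalently, they are the integral points of $U_u$ whose reduction lies in $B$.

The generic fiber of the formal completion of $\cU_u$ is a closed polydisc, open in $\cF^{\mathrm{rig}}$. All its points reduce into $By_u$, so these polydiscs are pairwise disjoint. Conversely, an unramified point of $\cF$ reduces into some cell $By_u$. It is then of the form $gy_u$, with $g$ an integral point of $U_u$ whose reduction lies in $B$. Hence the completion of $\cU:=\coprod_u\cU_u$ is a weak N\'eron model of $\cF$.

Conjugation by $n$ sends $x_\alpha(a)$ to $x_{w\alpha}(\pm\varpi^{-\langle w\alpha,\lambda\rangle}a)$. By \eqref{eq:barycenter} we have $\langle w\alpha,b\rangle-\langle w\alpha,\lambda\rangle=\langle\alpha,b\rangle$, so the left-hand side of \eqref{eq:valuation} is preserved. Moreover, $ny_u=y_{wu}$. Therefore the action of $n$ on $\cF$ lifts to an automorphism of $\cU$ which carries $\cU_u$ onto $\cU_{wu}$.

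Twist the affine $O$-scheme $\cU$ by this automorphism, along the finite \'etale extension of $O$ defined by $k'$. After completion, we obtain a weak N\'eron model of ${}_\gamma\cF$. Its geometric special fiber is a disjoint union of affine spaces of dimension $d$, indexed by $W/W_P$, which Frobenius permutes by $\sigma^{\pm1}$. The compactly supported cohomology is concentrated in degree $2d$, where the eigenvalues are $q^d$ times those of $\sigma$. The result follows from the definition of $\mu$.
\end{proof}

\begin{lemma}\label{lem:Steinberg}
We have $\sum_i[A_{\rho_i}]=e(\sigma)$.
\end{lemma}
\begin{proof}
Let $\widetilde T:=(X_*\otimes\bbC)/Q^\vee$ be the maximal torus of the complex form of $\widetilde G$. Then $R(\widetilde G)\otimes\bbC=\bbC[\widetilde T]^W$ and $R(\widetilde P)\otimes\bbC=\bbC[\widetilde T]^{W_P}$, where $\bbC[\widetilde T]$ is the ring of regular functions. Let $t,z\in\widetilde T$ be the images of $b$ and $\lambda$. The point $z$ is fixed by $W$. The point $t$ has trivial stabilizer in $W$, because $b$ is interior to an alcove. By \eqref{eq:barycenter}, we have $zt=w^{-1}(t)$.

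Restriction to the orbit $Wt$ maps $\bbC[\widetilde T]^{W_P}$ onto the space of functions on $W_P\backslash Wt\simeq W_P\backslash W$, and it maps $\bbC[\widetilde T]^W$ to the constants. Hence the restrictions of the $\rho_i$ span this space. There are $[W:W_P]$ of them, so they form a basis.

Consider the operator of translation by $z$ on this space. Since $z\cdot u(t)=uw^{-1}(t)$, it is induced by right multiplication by $w^{-1}$ on $W_P\backslash W$, a permutation with the same cycle type as $\sigma$. On the other hand, $\rho_i$ is homogeneous of degree $\chi_i$, so it is an eigenvector with eigenvalue $\exp(2\pi\sqrt{-1}\langle\chi_i,\lambda\rangle)$. Comparing eigenvalues gives $\sum_i[\langle\chi_i,\lambda\rangle]=e(\sigma)$. Since $e(\sigma)$ is invariant under the automorphism $-1$ of $\bbQ/\bbZ$, the result follows from Lemma \ref{lem:cocycle}.
\end{proof}

Lemmas \ref{lem:cocycle}, \ref{lem:Neron} and \ref{lem:Steinberg} prove Theorem \ref{thm:local}. \qed

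\section{Proof of Proposition \ref{prop:obstruction}}
Let $\nu\colon\KV(k)\to\RB(k)\otimes\bbC$ be a ring homomorphism extending $\JT$, and let $\epsilon\colon\KV(k)\to\bbC$ be its composition with the augmentation. We will find a class which is killed by $\nc$ but not by $\epsilon$. We write $[L]$ for $[\Spec(L)]$.

Let $L/k$ be cyclic of prime degree $\ell$, and let $y$ be the image of $\nu([L])$ in $\bbC[\Br(k)\{\ell\}]$. Each class in $\Br(L/k)$ is represented by an algebra $A$ of degree $\ell$, and $[L][\SB(A)]=[L][\bbP^{\ell-1}]$. Hence $y\sum_{i=0}^{\ell-1}[A^{\otimes i}]=\ell y$, which implies that $[A]y=y$. Infinitely many primes are inert in $L$, so $\Br(L/k)$ is infinite by the Albert-Brauer-Hasse-Noether theorem. As $y$ has finite support, we get $y=0$. In particular, $\epsilon([L])=0$.

For $\ell\in\{2,3\}$, choose a Galois extension $E/k$ with group $V=(\bbZ/\ell)^2$. Let $C_0,\ldots,C_\ell$ be the subgroups of order $\ell$ and $L_0,\ldots,L_\ell$ their fixed fields. Put
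$$\theta_\ell:=[E]+\ell-\textstyle\sum_{i=0}^\ell[L_i]\,.$$
Since $[E]=[L_0][L_1]$, we have $\epsilon(\theta_\ell)=\ell$, and so $\epsilon(\theta_2\theta_3)=6$.

The permutation modules $\bbZ[V]\oplus\bbZ^{\ell}$ and $\bigoplus_i\bbZ[V/C_i]$ become isomorphic after inverting $\ell$. Indeed, both become the sum of $\ell+1$ trivial modules and of the augmentation ideals of the groups $V/C_i$. Thus there are maps between them, in both directions, whose two composites are multiplication by a power of $\ell$. For finite \'etale $k$-schemes $X$ and $Y$, the group $K_0(X\times Y)$ is that of Galois-equivariant maps $\bbZ[X(\overline k)]\to\bbZ[Y(\overline k)]$, compatibly with composition. We therefore obtain a two-term complex $K_\ell$ in $\NChow(k)$, with Euler characteristic $\nc(\theta_\ell)$, on which a power of $\ell$ is null-homotopic.

On $K_2\otimes K_3$, both a power of $2$ and a power of $3$ are null-homotopic. This bounded complex is therefore contractible, and its Euler characteristic $\nc(\theta_2\theta_3)$ is zero. \qed

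\section{Proof of Theorem \ref{thm:SB}}
Let $\ell\neq\mathrm{char}(k)$. We have $\mu_\ell([\SB(A)])=\sum_{i=0}^{\deg(A)-1}[A^{\otimes i}]^\ell$. Since $A^{\otimes\deg(A)}$ is split, this element is invariant under multiplication by $[A]^\ell$. So is each of its multiples in $\cO_\ell[D_\ell(k)]$, and in particular $\mu_\ell([\SB(A')])$. The support of the latter element is the subgroup $\langle[A']^\ell\rangle$, which must therefore contain $[A]^\ell$. This holds for every prime dividing the period of $A$, so $[A]\in\langle[A']\rangle$. \qed

\section{Proof of Theorem \ref{thm:quadrics}}
{\bf Item (i).} Put $s=2$ if $n$ is even and $s=1$ if $n$ is odd. The list of Tits algebras in \cite[\S2.4]{Tits} gives $\mu_2([Q_q])=(n-2)+s\,c(q)$. By Theorem \ref{thm:main}(ii), we may cancel $\mu_2([Z])$. We obtain
$$\textstyle\prod_{j=1}^m\big((n-2)+s\,c(q_j)\big)=\prod_{j=1}^{m'}\big((n-2)+s\,c(q'_j)\big)$$
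in $\bbZ[V]$, where $V\subset{}_2\Br(k)$ is the finite subgroup generated by all these classes. The augmentation shows that $m=m'$.

Given a character $\psi\colon V\to\{\pm1\}$, let $a$ be the number of indices $j$ with $\psi(c(q_j))=-1$, and define $a'$ similarly. Applying $\psi$, we get
$$(n-2+s)^{m-a}(n-2-s)^a=(n-2+s)^{m-a'}(n-2-s)^{a'}\,.$$
Since $n\geq5$, we have $0<n-2-s<n-2+s$, and hence $a=a'$. So $\psi$ takes the same value $m-2a$ on the elements $\sum_jc(q_j)$ and $\sum_jc(q'_j)$ of $\bbZ[V]$. As $\psi$ is arbitrary, these two elements are equal.

\smallskip

{\bf Item (ii).} Forms of the same dimension, with trivial discriminant and the same Clifford class, are similar when $n=6$ \cite[Cor.~15.33]{KMRT} and when $I^3(k)=0$ \cite[Thm.~3']{ELam}. Similar forms define isomorphic quadrics, so item (ii) follows from item (i). \qed

\end{document}
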